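\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Semi-stable solutions and the argument principle]{On the critical points of semi-stable solutions on model surfaces: a proof by the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grossi and Provenzano showed that a positive, semi-stable solution of $-\Delta u=f(u)$ which vanishes on the boundary of a suitably convex domain of $\mathbb S^2$, $\R^2$ or $\mathbb H^2$ has only one critical point, a non-degenerate maximum. We give a short proof which treats the three geometries together and needs neither nodal lines nor the Poincar\'e--Hopf Theorem. We divide a complex derivative of $u$ by a positive solution of the linearized equation, and we deduce from the argument principle that the quotient is a diffeomorphism onto the unit disk.
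\end{abstract}

\keywords{Semi-stable solutions, critical points, constant curvature, argument principle, Rad\'o--Kneser--Choquet Theorem}
\subjclass[2020]{35B38, 35J61, 58J05, 30G20}

\maketitle

\section{Introduction and statement of the main result}

Let $M$ be one of the surfaces $\mathbb S^2,\R^2,\mathbb H^2$, of constant curvature $c=1,0,-1$ respectively, and let $\Delta_M$ be its Laplacian. Given a smooth bounded domain $\Om\subset M$ and a function $f\in C^1([0,+\infty))$ with $f(0)\ge0$, we study classical solutions of
\begin{equation}\label{pb}
\begin{cases}
-\Delta_M u=f(u) &\text{in }\Om,\\
u>0 &\text{in }\Om,\\
u=0 &\text{on }\partial\Om.
\end{cases}
\end{equation}
A solution is called \emph{semi-stable} when
\begin{equation}\label{ss}
\int_\Om\big(|\nabla_M\xi|^2-f'(u)\xi^2\big)\,dA\ge0\qquad\text{for all }\xi\in H^1_0(\Om).
\end{equation}
The basic examples are the torsion function, where $f\equiv1$, and the first Dirichlet eigenfunction, where $f(u)=\lambda_1u$. The question is which conditions on $\Om$ force $u$ to have a single critical point.

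\subsection{The planar case}
For the two examples, the classical approach on convex domains goes through concavity properties of $u$, as in the work of Makar-Limanov \cite{ml} and of Brascamp and Lieb \cite{bl}. For general $f$, however, a stable solution may have non-convex superlevel sets \cite{zh}. Cabr\'e and Chanillo \cite{cc} obtained uniqueness and non-degeneracy of the critical point, when $\partial\Om$ has positive curvature, by following the nodal lines of the directional derivatives of $u$ as the direction rotates. De Regibus, Grossi and Mukherjee \cite{dgm} replaced the last part of that argument with a degree computation, and they allowed the curvature to vanish.

\subsection{The case of the sphere and of the hyperbolic plane}
In $\mathbb H^2$ convexity is too weak a hypothesis, already for the first eigenfunction, see \cite{bcnsww,sh}. A stronger one is \emph{horoconvexity}: each point of $\partial\Om$ lies on the boundary of a horodisk containing $\Om$. Grossi and Provenzano \cite{gp} extended the result of \cite{cc} to horoconvex domains and to a class of convex spherical domains, with Killing fields in the role of directional derivatives. Gladiali, Grossi and Provenzano \cite{ggp} then reached a larger class of star-shaped domains, working with one fixed pair of Killing fields. For the first eigenfunction of a horoconvex domain, Dai, Ennis, Nguyen and Wei \cite{denw} developed the method of \cite{gp} into a proof of log-concavity. All three papers rely on the analysis of nodal lines.

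\subsection{Statement of the main result}
Our purpose is to give a simpler proof of the main theorem of \cite{gp}.

\begin{thm}[Grossi--Provenzano]\label{main}
Let $\Om\subset M$ be a smooth bounded domain, and denote by $\kappa$ the geodesic curvature of $\partial\Om$. Suppose that one of the following holds:
\begin{enumerate}[i)]
\item $M=\R^2$, $\Om$ is convex and $\kappa>0$;
\item $M=\mathbb S^2$, $\Om$ is convex, $\kappa>0$ and $\operatorname{diam}\Om<\pi/2$;
\item $M=\mathbb H^2$ and $\Om$ is horoconvex.
\end{enumerate}
Then every semi-stable solution of \eqref{pb} has exactly one critical point, and this point is a non-degenerate maximum.
\end{thm}

The same proof also yields the uniqueness and non-degeneracy theorems of \cite{ggp}, see Remark \ref{general}.

\subsection{Strategy of the proof}
In \cite{gp} and \cite{ggp} one first shows that certain Killing derivatives of $u$ have two zeros on $\partial\Om$. The local structure theorem for nodal sets and a planar separation argument then exclude singular zeros in the interior. This is used twice: to prove non-degeneracy, and to locate the zeros of a vector field built from the first and second derivatives of $u$. Finally one computes the indices of this field and applies the Poincar\'e--Hopf Theorem.

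We replace these steps with the construction of one injective map which vanishes at all the critical points.
\begin{enumerate}[1)]
\item In a standard conformal coordinate $z$, the function $w=u_{\bar z}+cz^2u_z$ solves the linearized equation. Its argument increases along $\partial\Om$ and makes one full turn.
\item By semi-stability, on a slightly smaller domain the linearized equation has a positive solution $\varphi$ with boundary values $|w|$. The quotient $h=w/\varphi$ solves an equation with no zero order term, and it maps the boundary monotonically onto the unit circle.
\item Such a map is a diffeomorphism onto the unit disk. This gives uniqueness and non-degeneracy at once.
\end{enumerate}

Step 3) is a case of the Rad\'o--Kneser--Choquet Theorem (see \cite{du}), in the form for elliptic equations due to Bauman, Marini and Nesi \cite{bmn} and to Alessandrini and Nesi \cite{an}. We prove in full the case that we need. The proof combines Kneser's idea of looking at all linear combinations of the components with a winding number count of critical points, in the spirit of Alessandrini and Magnanini \cite{am}. Apart from textbook linear elliptic theory, it uses only the argument principle for holomorphic functions and the fact that coverings of a disk are trivial.

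The real and imaginary parts of $w$ are the derivatives of $u$ along the two Killing fields of \cite{ggp}, and the boundary condition \eqref{G} below also comes from that paper. Division by a positive solution is a classical device; for the first eigenfunction, the quotient of a Killing derivative by $u$ itself plays a related role in \cite{denw}. A monotone boundary phase was used by Bauman, Carlson and Phillips \cite{bcp} to show that certain Ginzburg--Landau minimizers have a single zero. What is new here, as far as we know, is step 2) and the resulting reduction of Theorem \ref{main} to step 3).

Section \ref{pre} fixes the notation and contains step 3). Theorem \ref{main} is proved in Section \ref{proof}.

\section{Preliminaries and classical facts}\label{pre}

\subsection{Conformal coordinates}
Fix a point $o\in\Om$. Stereographic projection from $-o$, a rescaled Cartesian system, or the Poincar\'e disk provides a coordinate $z=x+iy$, vanishing at $o$, in which the metric of $M$ is
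\[
\rho\,|dz|^2,\qquad \rho=\frac{4}{(1+c|z|^2)^2}.
\]
The geodesics through $o$ become the straight lines through $0$. A point at distance $r$ from $o$ has $|z|=\tan\frac r2$, $\frac r2$, $\tanh\frac r2$ for $c=1,0,-1$. In each case of Theorem \ref{main}, $\Om$ becomes a smooth bounded domain of $\C$, and $1+c|z|^2>0$ on $\overline\Om$.

From now on $\nabla$ and $\Delta=4\partial_z\partial_{\bar z}$ are Euclidean, and vectors are identified with complex numbers. On the boundary of a smooth bounded domain, $\nu$ is the Euclidean outer unit normal, $\kappa_0$ is the Euclidean curvature, and a prime denotes the derivative with respect to positively oriented Euclidean arc length. Thus
\[
z'=i\nu,\qquad \nu'=i\kappa_0\nu .
\]
We set $\sigma=\re(\bar z\nu)$. The rule $\kappa=\rho^{-1/2}(\kappa_0+\frac12\partial_\nu\log\rho)$ for a conformal change of metric reads
\begin{equation}\label{curv}
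(1+c|z|^2)\kappa_0=2\kappa+2c\sigma .
\end{equation}

We call a smooth bounded domain $D\subset\C$ \emph{strictly star-shaped} if $0\in D$ and $\sigma>0$ on $\partial D$. Every ray from $0$ then meets $\partial D$ exactly once. Hence $\partial D$ is a single closed curve, and $t\overline D\subset D$ for $0<t<1$. In the rest of this section $D$ is such a domain.

\subsection{The argument principle}
For a continuous function $A:\partial D\to\C\setminus\{0\}$, let $\wind A$ be its winding number about $0$. It is additive under products. By homotopy, $\wind A=\wind B$ if the segment from $A(z)$ to $B(z)$ never contains $0$. Taking $B(z)=z$ we get
\begin{equation}\label{one}
\re(\bar zA)>0\ \text{ on }\partial D\quad\Longrightarrow\quad\wind A=1 .
\end{equation}
In particular $\wind\nu=1$.

The next lemma is a form of the similarity principle of Carleman, Bers and Vekua (see \cite{ve}).

\begin{lem}\label{arg}
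Let $G\in C^1(D;\C)\cap C(\overline D;\C)$ satisfy $|G_{\bar z}|\le C|G|$ in $D$ for some constant $C$. If $G\ne0$ on $\partial D$ and $\wind G=0$, then $G\neq0$ in $D$.
\end{lem}

\begin{proof}
Put $q=G_{\bar z}/G$ at the points of $D$ where $G\ne0$, and $q=0$ elsewhere in $\C$. Then $q$ is bounded with compact support, and $G_{\bar z}=qG$ in $D$. Since $\frac1{\pi z}$ is a locally integrable fundamental solution of $\partial_{\bar z}$, the function $\psi=q*\frac1{\pi z}$ is continuous and $\psi_{\bar z}=q$. Mollifying $\psi$ and passing to the limit, we find
\[
(e^{-\psi}G)_{\bar z}=e^{-\psi}(G_{\bar z}-qG)=0
\]
in the sense of distributions. So $e^{-\psi}G$ is holomorphic in $D$. It is continuous on $\overline D$, it does not vanish on $\partial D$, and its winding number is $\wind G=0$. By the argument principle it has no zeros.
\end{proof}

\subsection{The Rad\'o--Kneser--Choquet Theorem}

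\begin{prop}\label{rkc}
Let $b:D\to\R^2$ be bounded, and let $h\in C^2(D;\C)\cap C^1(\overline D;\C)$ solve
\begin{equation}\label{drift}
\Delta h+b\cdot\nabla h=0\qquad\text{in }D.
\end{equation}
Suppose that on $\partial D$ we have $h=e^{i\theta}$, with $\theta$ real, $\theta'>0$ and $\wind h=1$. Then $h$ is a diffeomorphism of $D$ onto the open unit disk $\mathbb D$.
\end{prop}

\begin{proof}
The function $v=\re h$ solves \eqref{drift} and equals $\cos\theta$ on $\partial D$, so it is not constant. By the strong maximum principle $|v|<1$ in $D$. By Hopf's Lemma, $\partial_\nu v$ is non-zero and has the sign of $\cos\theta$ at the boundary points where $\cos\theta=\pm1$.

Let $G=v_x-iv_y$. In $D$ we have $|G_{\bar z}|=\frac12|\Delta v|\le\frac12|b|\,|G|$, while on $\partial D$
\[
\nu G=\partial_\nu v-iv'=\partial_\nu v+i\theta'\sin\theta .
\]
Compare this number with $e^{i\theta}$. Where $\sin\theta\ne0$, their imaginary parts are non-zero and have the same sign. Where $\sin\theta=0$, the same is true of their real parts. Hence the segment joining them never contains $0$. It follows that $G\ne0$ on $\partial D$ and
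\[
\wind G=\wind h-\wind\nu=0 .
\]
By Lemma \ref{arg}, $\nabla v\ne0$ in $D$.

For every $a\in\C$ with $|a|=1$, the map $ah$ satisfies the same hypotheses as $h$. Therefore $\re(ah)<1$ and $\nabla\re(ah)\ne0$ in $D$ for all such $a$. This says that $|h|<1$ and that the differential of $h$ is invertible at every point of $D$. Since $|h|=1$ on $\partial D$, the local diffeomorphism $h:D\to\mathbb D$ is proper, and so it is a covering map. As $D$ is connected and $\mathbb D$ is simply connected, $h$ is a diffeomorphism.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The hypotheses on the domain enter only through the inequalities
\begin{equation}\label{G}
\sigma>0\qquad\text{and}\qquad(1-c|z|^2)\kappa+2c\sigma>0\qquad\text{on }\partial\Om ,
\end{equation}
which we check in Subsection \ref{geo}. The first one says that $\Om$ is strictly star-shaped.

\subsection{The auxiliary function $w$}
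Let $u$ be a semi-stable solution of \eqref{pb}, so that $-\Delta u=\rho f(u)$. Fix $p\in(2,\infty)$. Since $f\in C^1$, elliptic regularity gives $u\in W^{3,p}(\Om)\subset C^2(\overline\Om)$; for this and the other linear results used below we refer to \cite[Chapters 3, 8 and 9]{gt}. Define
\begin{equation}\label{w}
X=\partial_{\bar z}+cz^2\partial_z,\qquad w=Xu,\qquad V=\rho f'(u).
\end{equation}
Then $w\in W^{2,p}(\Om)\subset C^1(\overline\Om)$, and $w$ vanishes at every critical point of $u$.

\begin{lem}\label{eqw}
We have $-\Delta w=Vw$ in $\Om$.
\end{lem}

\begin{proof}
Direct differentiation gives $\Delta(Xu)=(X+2cz)\Delta u$ and $X\rho=-2cz\rho$. Hence
\[
-\Delta w=(X+2cz)\big(\rho f(u)\big)=\rho f'(u)\,Xu.\qedhere
\]
\end{proof}

\subsection{The argument of $w$ increases along the boundary}

\begin{lem}\label{bdry}
On $\partial\Om$ we have $w\ne0$, $\wind w=1$ and $(\arg w)'>0$.
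\end{lem}

\begin{proof}
Since $f(0)\ge0$, there is $C>0$ such that $-\Delta u+Cu\ge0$. By Hopf's Lemma, $2u_{\bar z}=\nabla u$ is a negative multiple of $\nu$ on $\partial\Om$. So $w$ is a negative multiple of
\[
N=\nu+cz^2\bar\nu ,
\]
and it is enough to prove the three claims for $N$. First,
\begin{equation}\label{zN}
\re(\bar zN)=(1+c|z|^2)\sigma>0 ,
\end{equation}
so $N\ne0$, and $\wind N=1$ by \eqref{one}. Next, $N'=i\kappa_0(\nu-cz^2\bar\nu)+2icz$. Using \eqref{zN} and then \eqref{curv}, we obtain
\begin{align*}
|N|^2(\arg N)'=\im(\overline NN')&=(1-c^2|z|^4)\kappa_0+2c(1+c|z|^2)\sigma\\
&=2(1-c|z|^2)\kappa+4c\sigma ,
\end{align*}
which is positive by \eqref{G}.
\end{proof}

\subsection{Normalization of $w$ and conclusion of the proof}
Let $D=t\Om$ with $t<1$. As $t\to1$, the loop $z\mapsto w(tz)$, $z\in\partial\Om$, converges in $C^1$ to $w|_{\partial\Om}$. We can therefore fix $t$ so that the three conclusions of Lemma \ref{bdry} hold on $\partial D$ and $w$ has no zeros in $\overline\Om\setminus D$.

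The Dirichlet integral is conformally invariant, so \eqref{ss} says that the first Dirichlet eigenvalue of $-\Delta-V$ on $\Om$ is non-negative. By strict domain monotonicity, the first eigenvalue on $D$ is positive. Moreover $|w|$ is of class $W^{2,p}$ near $\partial D$, where $w\neq0$. Hence the linear problem
\[
\begin{cases}
-\Delta\varphi=V\varphi&\text{in }D,\\
\varphi=|w|&\text{on }\partial D
\end{cases}
\]
has a real solution $\varphi\in W^{2,p}(D)\subset C^{1,1-2/p}(\overline D)$. Testing the equation with the negative part $\varphi^-\in H^1_0(D)$ gives $\int_D(|\nabla\varphi^-|^2-V(\varphi^-)^2)=0$, so $\varphi^-=0$. By the strong maximum principle, $\varphi>0$ on $\overline D$.

Now set
\[
h=\frac w\varphi\in W^{2,p}(D)\subset C^{1,1-2/p}(\overline D).
\]
By Lemma \ref{eqw}, $w$ and $\varphi$ solve the same equation, and therefore
\[
\Delta h+\frac{2\nabla\varphi}{\varphi}\cdot\nabla h=0\qquad\text{in }D .
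\]
In particular $\Delta h$ is H\"older continuous, so $h\in C^2(D)$. On $\partial D$ we have $h=w/|w|$. Thus Proposition \ref{rkc} applies, and $h$ is a diffeomorphism of $D$ onto $\mathbb D$.

Every critical point of $u$ lies in $D$ and is a zero of $h$, so there is at most one. On the other hand $u$ attains its maximum at some $z_0\in\Om$, which is then the only critical point. Finally, suppose that $\xi\in\R^2$ is in the kernel of the Hessian of $u$ at $z_0$. Then $u_z$ and $u_{\bar z}$ vanish at $z_0$ together with their derivatives along $\xi$, and hence so does $h=(u_{\bar z}+cz^2u_z)/\varphi$. Since $h$ is a diffeomorphism, $\xi=0$. So $z_0$ is non-degenerate.

To complete the proof of Theorem \ref{main} it remains to check \eqref{G}.

\subsection{The geometric conditions on the domain}\label{geo}

\begin{lem}\label{geom}
Each of the hypotheses i), ii), iii) implies \eqref{G}, for any choice of $o\in\Om$.
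\end{lem}

\begin{proof}
Let $z\in\partial\Om$. In all three cases $\Om$ lies in an open half-plane (or hemisphere) bounded by the geodesic tangent to $\partial\Om$ at $z$; in case iii) this holds because horodisks are convex. The geodesic segment from $o$ to $z$ therefore reaches this tangent geodesic transversally and from the inner side. In our conformal coordinate the segment is radial, so $\sigma>0$.

We turn to the second inequality. In case i) it reads $\kappa>0$. In case ii) the bound on the diameter gives $|z|<1$, so both terms of $(1-|z|^2)\kappa+2\sigma$ are positive. In case iii), comparison with the supporting horocycle, which has curvature $1$, gives $\kappa\ge1$. Since $\sigma\le|z|<1$, we get
\[
(1+|z|^2)\kappa-2\sigma\ge(1-|z|)^2>0.\qedhere
\]
\end{proof}

\begin{rem}\label{general}
We have proved the conclusion of Theorem \ref{main} for every smooth bounded domain which satisfies \eqref{G} for some $o\in\Om$, with $-o\notin\overline\Om$ if $M=\mathbb S^2$. Let $r$ be the distance from $o$ and let $\alpha$ be the angle between the outer normal and the radial direction, so that $\sigma=|z|\cos\alpha$. After division by $1+c|z|^2$, the second inequality in \eqref{G} becomes
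\[
\kappa\cos r+\sin r\cos\alpha>0\quad\text{in }\mathbb S^2,\qquad
\kappa\cosh r-\sinh r\cos\alpha>0\quad\text{in }\mathbb H^2 .
\]
Together with $\cos\alpha>0$, these are the hypotheses of \cite{ggp}. The uniqueness and non-degeneracy statements of that paper therefore follow as well, including those for spherical domains which cross the equator $r=\pi/2$.
\end{rem}

\end{document}
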